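\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\title{On Warp Drives That Cross Wormholes\\ without Adding Negative Eulerian Energy Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garattini and Zatrimaylov found that their embedding of a warp bubble in a horizon--free Morris--Thorne wormhole is singular at the throat, and left open whether such wormholes are closed to warp drives. We prove that they are not. Every smooth Morris--Thorne wormhole can be crossed, along any route and at any speed, by a smooth unit--lapse bubble with an exactly flat cabin of any size. The spacetime is globally hyperbolic and is unchanged outside the bubble. Moreover, its Eulerian energy density can be made to satisfy $\min(\rho_0,0)\le\rho\le\max(\rho_0,0)+\epsilon$ at every event, where $\rho_0$ is the background density and $\epsilon>0$ is arbitrary. The construction needs no symmetry, and in Minkowski space it gives compact superluminal bubbles with $0\le\rho\le\epsilon$. We also derive a sharp curvature bound showing that a flat cabin can cross the throat only if the spatial geometry is deformed. The energy bounds concern Eulerian observers and do not imply the weak or null energy condition.
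\end{abstract}

\section{Introduction}\label{sec:introduction}

The warp drive of Alcubierre~\cite{Alcubierre} carries a flat cabin, surrounded by a curved wall, along a prescribed trajectory that may be superluminal. In this metric, and in its generalization by Nat\'ario~\cite{Natario}, the lapse is $1$ and the spatial slices are flat. The usual measure of its cost is the negative energy density seen by the Eulerian observers, who move orthogonally to the slices.

Ellis~\cite{Ellis} used Painlev\'e--Gullstrand coordinates to place such a bubble near a black hole, and Garattini and Zatrimaylov~\cite{GZ} extended his procedure to Morris--Thorne wormholes~\cite{MT}. Their bubble develops a curvature singularity at the throat whenever there is no horizon. They stated this as a no--go result, listed possible loopholes, and left the general question open. They later showed that a black hole can reduce the negative energy of a bubble~\cite{GZbh}, and that in de Sitter space the density can be nonnegative if the bubble moves exactly with the Hubble flow~\cite{GZds}. Chowdhury~\cite{Chowdhury} studied embeddings in other curved slicings.

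With flat slices, a smooth localized bubble in Minkowski space has nonpositive total Eulerian energy~\cite{SSV}. For zero--expansion bubbles the least possible amount of negative energy is known exactly~\cite{BVA}. The positive--energy proposals~\cite{Lentz,FH} also use flat slices, and are criticized in~\cite{SSV,BBV}. Van Den Broeck~\cite{VDB} used a conformal factor to enlarge the cabin and to reduce the negative energy, without removing it. The positive--energy shells of~\cite{BM,Fuchs} are subluminal, and their mass changes the exterior. To our knowledge, no earlier construction combines arbitrary speed, an unchanged exterior and the absence of added negative Eulerian density, even in flat space.

In section~\ref{sec:drives} we construct such bubbles in every smooth Morris--Thorne wormhole, and on any other background foliated by spacelike Cauchy surfaces. We first identify the origin of the singularity in~\cite{GZ} and find the obstruction that remains once it is removed. We then prove that uniformly small oscillations of the spatial metric and the shift can move the Eulerian density into any prescribed open range, and use this to build the wall. Section~\ref{sec:conclusions} summarizes the result and its limits.

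Adding oscillations one at a time is an idea of Nash~\cite{Nash}. Uniformly small deformations are known to lower Riemannian scalar curvature at will~\cite{Lohkamp,ART}, but they cannot raise it by a fixed amount~\cite{Gromov}. In relativity, an oscillating conformal factor is known to change the \emph{averaged} stress--energy tensor~\cite{GW}. The new step here is a coupled oscillation in space and time that raises the density at \emph{every} point.

\section{Warp Drives in a Traversable Wormhole}\label{sec:drives}

We set $G=c=1$ and consider smooth metrics on $\mathbb R\times\Sigma$ in ADM form,
\begin{equation}\label{ADM}
-N^2dT^2+h_{ij}(dx^i+N^idT)(dx^j+N^jdT) \ .
\end{equation}
As in~\cite{GZ}, a warp drive may have curved slices, and the Einstein equations define its source. The Eulerian density is given by the Hamiltonian constraint,
\begin{equation}\label{Ham}
8\pi\rho=\frac R2+\frac{\sigma(\Theta)}{N^2} \ ,\qquad
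\Theta^i{}_j=\frac12h^{ik}\left(\partial_T-\mathcal L_{\vec N}\right)h_{kj} \ ,
\end{equation}
where $R$ is the scalar curvature of $h$, the extrinsic curvature is $K=-\Theta/N$, and $\sigma(P)=\frac12[(\tr P)^2-\tr P^2]$. Writing $P*Q=\tr P\tr Q-\tr PQ$, we have
\begin{equation}\label{alg}
\sigma(P+Q)=\sigma(P)+P*Q+\sigma(Q) \ ,\qquad
\sigma(P+p\mathbf 1)=\sigma(P)+2p\tr P+3p^2 \ .
\end{equation}
Under $h\to e^{2w}h$, at fixed lapse and shift,
\begin{equation}\label{conf}
R\to e^{-2w}\left(R-4\Delta w-2|\nabla w|^2\right) \ ,\qquad
\Theta\to\Theta+(\partial_Tw-N^i\partial_iw)\mathbf 1 \ .
\end{equation}

\paragraph{The throat.}
In terms of the proper length $l\in\mathbb R$, a Morris--Thorne wormhole is
\begin{equation}\label{MT}
-e^{2\Phi(l)}dt^2+dl^2+r(l)^2d\Omega^2 \ ,\qquad
\left(\frac{dr}{dl}\right)^2=1-\frac br \ .
\end{equation}
We assume that $\Phi$ and $r$ are smooth, that $\Phi$ is bounded, so there is no horizon, and that $r\ge r(0)=r_0>0$. Unless $\Phi\equiv0$, we rescale $t$ to make $\sup\Phi<0$; this is the freedom used in the Martel--Poisson charts~\cite{MP,Chowdhury}. In either case $\beta=\sqrt{1-e^{2\Phi}}$ is smooth. The substitution
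\begin{equation}
dt=dT-\beta e^{-\Phi}dl \ ,\qquad dx=e^\Phi dl
\end{equation}
gives the unit--lapse form of~\cite{GZ}, in a chart that covers both sides of the wormhole:
\begin{equation}\label{PG}
-dT^2+(dx+\beta\,dT)^2+r(x)^2d\Omega^2 \ .
\end{equation}
In both~\eqref{MT} and~\eqref{PG}, causal curves have bounded speed with respect to a fixed complete spatial metric, so the slices are Cauchy surfaces. Along a causal geodesic $e^{2\Phi}\dot t$ is conserved. This bounds both $\dot t$ and the spatial velocity, so all causal geodesics are complete.

The bubble of~\cite{GZ} is obtained by interpolating the shift toward minus the vector
\begin{equation}
\vec v_s=v_s\left(\cos\theta\,\partial_r-\frac{\sin\theta}{r}\,\partial_\theta\right) \ ,\qquad
|\vec v_s|^2=v_s^2\left(\frac{e^{2\Phi}\cos^2\theta}{1-b/r}+\sin^2\theta\right) \ .
\end{equation}
Its norm diverges at the throat. Since $r$ has a minimum there, keeping $dr/dT$ nonzero requires an infinite proper speed. If the position $x_s(T)$ is prescribed instead, one can take
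\begin{equation}\label{simple}
-dT^2+\big(dx+[(1-f)\beta-fv]\,dT\big)^2+r(x)^2d\Omega^2 \ ,\qquad v=\frac{dx_s}{dT} \ ,
\end{equation}
where $f$ is a smooth bump function, localized in $x$ and in the angles and equal to $1$ near the spacecraft. This is the spherical wave of~\cite{GZ} with a localized profile, and it is smooth across the throat.

The metric~\eqref{simple} still has two defects. The first is its energy. For $\Phi=0$, equation~\eqref{Ham} gives
\begin{equation}
8\pi(\rho-\rho_0)=v^2\left(2f\,\partial_xf\,\frac{r'}r+f^2\frac{r'^2}{r^2}-\frac14|\nabla_\perp f|^2\right) \ ,
\end{equation}
where $r'=dr/dx$, $\nabla_\perp$ is the angular gradient and $\rho_0$ is the background density. At the throat only the negative term survives.

The second defect is that the cabin is curved, and no choice of lapse and shift can change this. Suppose that the flare--out condition $\kappa\equiv r''/r_0>0$ holds at the throat. There, a plane with unit normal $\nu$ has sectional curvature $M(\nu,\nu)$ in the slice, where $M=\diag(r_0^{-2},-\kappa,-\kappa)$ and the radial direction is listed first. By the Gauss equation, the spacetime sectional curvature of the same plane is
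\begin{equation}
\mathrm{Sec}(\nu)=(M+\cof K)(\nu,\nu) \ ,
\end{equation}
where $\cof K$ is the cofactor matrix of $K$. If $|\mathrm{Sec}(\nu)|<\min(r_0^{-2},\kappa)$ for all $\nu$, then $\cof K$ has the same signature as $-M$, and hence a negative determinant. This is impossible, because $\det\cof K=(\det K)^2$. Therefore, \textit{if the spatial metric of the wormhole is left unchanged, then for every lapse and shift, and at every point of the throat,}
\begin{equation}\label{bound}
\max_\nu|\mathrm{Sec}(\nu)|\ge\min(r_0^{-2},\kappa) \ .
\end{equation}
The constant is sharp. The shift can produce any symmetric $K$ at a given point. The choices $K=\diag(0,1,-1)/r_0$ and $K=\diag(\kappa/\delta,\delta,\delta)$ make the left side equal to $\kappa$ and $r_0^{-2}+\delta^2$, respectively.

A flat cabin thus requires a deformation of $h$. We now show that such deformations can also remove the first defect.

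\paragraph{Rapid oscillations.}
Start from any metric~\eqref{ADM} and a chart that is the product of a time interval and a spatial ball. Let $a$ and $\chi$ be smooth functions with compact support in this chart, with $\chi=1$ on the support of $a$. Our aim is to change $8\pi N^2\rho$ by either $-a^2$ or $+a^2$, up to a uniformly small error.

We may assume that the shift vanishes near the support of $\chi$. Indeed, cut off $-N^i$ outside a neighborhood of that support, integrate its flow, and use the initial positions as spatial coordinates. This changes none of the scalars $T$, $N$ and $\rho$.

Let $W$ and $Y_i$ be smooth functions of $(T,x^i)$ and of three angles $(\tau,y^1,y^2)$, vanishing outside the support of $\chi$. Fix $\mu>0$. For large $\lambda$, keep the lapse and set
\begin{equation}\label{osc}
\tilde h=e^{2w}h \ ,\quad w=\frac{W}{\mu\lambda^2} \ ,\quad
\tilde N^i=-\frac{h^{ij}Y_j}{\lambda} \ ,\qquad
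(\tau,y^1,y^2)=(\mu\lambda^2T,\lambda x^1,\lambda x^2) \ .
\end{equation}
The new metric tends uniformly to the old one as $\lambda\to\infty$. Write $\hat\partial_i=\partial/\partial y^i$ for $i=1,2$ and $\hat\partial_3=0$, and define
\begin{equation}
L=2N^2h^{ij}\hat\partial_i\hat\partial_j \ ,\qquad
S^i{}_j=\tfrac12h^{ik}(\hat\partial_kY_j+\hat\partial_jY_k) \ .
\end{equation}
The chain rule gives
\begin{equation}
\begin{gathered}
\partial_Tw=\partial_\tau W+O(\lambda^{-2}) \ ,\qquad
\partial_iw=O(\lambda^{-1}) \ ,\qquad
2N^2\Delta w=\mu^{-1}LW+O(\lambda^{-1}) \ ,\\
-\tfrac12h^{ik}(\mathcal L_{\tilde N}h)_{kj}=S^i{}_j+O(\lambda^{-1}) \ .
\end{gathered}
\end{equation}
The errors are uniform, because all variables range over compact sets. The time derivative of the shift is large, but it does not appear in~\eqref{Ham}. From~\eqref{Ham} and~\eqref{conf} we obtain
\begin{equation}\label{master}
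8\pi N^2(\tilde\rho-\rho)=E+O(\lambda^{-1}) \ ,\qquad
E=-\mu^{-1}LW+\sigma(\Theta+\partial_\tau W\,\mathbf 1+S)-\sigma(\Theta) \ .
\end{equation}

Let $\langle\cdot\rangle$ denote the average over $y^1,y^2$. On trigonometric polynomials in these angles, define $L^{-1}$ by discarding the constant term and dividing each other mode $e^{in\cdot y}$ by $-2N^2h^{ij}n_in_j$, with $n_3=0$. Then
\begin{equation}\label{inverse}
LL^{-1}F=F-\langle F\rangle \ .
\end{equation}
This operation acts separately at each $(T,x^i,\tau)$, and it preserves smoothness and supports.

To \emph{lower} the density, let $e=\partial_3/|\partial_3|$, which is orthogonal to the gradient of $x^1$, and take
\begin{equation}
Y_j=\sqrt{8/h^{11}}\;a\sin y^1\,e_j \ .
\end{equation}
Then $\tr S=0$, $\langle S\rangle=0$ and $\sigma(S)=-2a^2\cos^2y^1$. Choose $\mu=1$ and $W=L^{-1}[\sigma(\Theta+S)-\sigma(\Theta)]$, which does not depend on $\tau$. By~\eqref{inverse},
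\begin{equation}\label{lower}
E=\langle\Theta*S+\sigma(S)\rangle=-a^2 \ .
\end{equation}

To \emph{raise} the density, begin with an oscillation in time alone:
\begin{equation}
W_0=\sqrt{2/3}\;a\sin\tau \ ,\qquad P=\Theta+\partial_\tau W_0\,\mathbf 1 \ .
\end{equation}
By~\eqref{alg},
\begin{equation}\label{Gamma}
\sigma(P)-\sigma(\Theta)=a^2+\partial_\tau\Gamma \ ,\qquad
\Gamma=2W_0\tr\Theta+\tfrac12a^2\sin2\tau \ .
\end{equation}
The gain is correct on average, but it vanishes whenever $\cos\tau=0$. The term $LW$ cannot cancel $\partial_\tau\Gamma$, since $\langle LW\rangle=0$. We will cancel it with a cubic interaction of three spatial waves.

Set
\begin{equation}
\psi=c_1+c_2+c_3 \ ,\qquad c_1=\cos y^1 \ ,\quad c_2=\cos y^2 \ ,\quad c_3=\cos(y^1+y^2) \ ,
\end{equation}
and let $H^i{}_j=h^{ik}\hat\partial_k\hat\partial_j\psi$. The third column of $H$ vanishes, so $\sigma(H)$ is the determinant of its upper $2\times2$ block:
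\begin{equation}
\sigma(H)=\gamma\,(c_1c_2+c_1c_3+c_2c_3) \ ,\qquad \gamma=h^{11}h^{22}-(h^{12})^2>0 \ .
\end{equation}
For $i\ne j$ we have $\langle c_ic_j\rangle=\langle c_i^2c_j\rangle=0$, while $\langle c_1c_2c_3\rangle=1/4$. Hence $\langle\sigma(H)\rangle=0$ and $\langle\psi\,\sigma(H)\rangle=3\gamma/4$. Put $V=L^{-1}\sigma(H)$. Since $\tr H=L\psi/(2N^2)$, integration by parts in the angles gives
\begin{equation}\label{cubic}
\langle V\tr H\rangle=\frac{\langle\psi\,\sigma(H)\rangle}{2N^2}=\frac{3\gamma}{8N^2} \ .
\end{equation}

Now let $A$ be a large constant, and let $s(T,x^i,\tau)$ be an amplitude, independent of $A$, to be chosen below. Take
\begin{equation}
\mu=A^{-3} \ ,\qquad Y_j=As\,\hat\partial_j\psi \ ,\qquad W=W_0+A^{-3}(W_1+W_2) \ ,
\end{equation}
with
\begin{equation}
W_1=As\,L^{-1}(P*H)+A^2s^2V \ ,\qquad
W_2=4s^2(\partial_\tau s)\,L^{-1}(V\tr H) \ .
\end{equation}
Then $S=AsH$ and $LW_0=0$. Both $P*H$ and $\sigma(H)$ have zero average, so $LW_1=\sigma(P+S)-\sigma(P)$. Also,
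\begin{equation}
\partial_\tau W=\partial_\tau W_0+q \ ,\qquad q=2A^{-1}s(\partial_\tau s)V+O(A^{-2}) \ .
\end{equation}
Substituting in~\eqref{master}, and using~\eqref{alg}, \eqref{inverse}, \eqref{Gamma} and~\eqref{cubic}, we find
\begin{equation}\label{raise0}
\begin{aligned}
E&=\sigma(P)-\sigma(\Theta)-LW_2+2q\tr(P+S)+3q^2\\
&=a^2+\partial_\tau\Gamma-LW_2+4s^2(\partial_\tau s)V\tr H+O(A^{-1})\\
&=a^2+\partial_\tau\left(\Gamma+\frac{\gamma}{2N^2}s^3\right)+O(A^{-1}) \ .
\end{aligned}
\end{equation}
Finally, fix a constant $C>\max|\Gamma|$ and choose
\begin{equation}
s=\chi\left[\frac{2N^2(C-\Gamma)}{\gamma}\right]^{1/3} \ .
\end{equation}
The bracket is positive, so $s$ is smooth, and it is periodic in $\tau$. Since $\chi=1$ wherever $\Gamma\ne0$, the expression differentiated in the last line of~\eqref{raise0} equals $C\chi^3$, which does not depend on $\tau$. Thus
\begin{equation}\label{raise}
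E=a^2+O(A^{-1})
\end{equation}
uniformly. Choosing first $A$ and then $\lambda$ large makes the total error as small as we wish.

\paragraph{Prescribing the density.}
Let $F$ be any continuous function with compact support in an open set $U$. Using a partition of unity and taking positive and negative parts, we can write $F$ as a finite sum of terms $\pm F_n$. Each $F_n$ is nonnegative and has compact support in a product chart inside $U$. Approximate $\sqrt{8\pi N^2F_n}$ uniformly by a smooth $a$, and apply~\eqref{lower} or~\eqref{raise} to the metric produced by the preceding step. The lapse never changes, and the finitely many errors add. We can therefore change $\rho$ to $\rho+F$, up to an arbitrarily small uniform error, by a deformation compactly supported in $U$.

To obtain exact inequalities, let $\rho_-<\rho_+$ be continuous functions on an open set $\mathcal O$. Suppose that
\begin{equation}\label{window}
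\rho_-<\rho<\rho_+
\end{equation}
already holds on $\mathcal O\setminus Z$, where $Z\subset\mathcal O$ is closed in spacetime. Choose compact sets $Z_1,Z_2,\dots$ whose interiors cover $Z$, with open neighborhoods $U_j\supset Z_j$ whose closures are compact subsets of $\mathcal O$. Since $Z$ is closed, the family $\{U_j\}$ can be taken locally finite in spacetime.

Assume inductively that~\eqref{window} holds on the relatively closed set
\begin{equation}
\mathcal O_j=\mathcal O\setminus\bigcup_{n\ge j}\operatorname{int}Z_n \ .
\end{equation}
This is true for $j=1$. Take a cutoff $0\le\chi_j\le1$, supported in $U_j$ and equal to $1$ on $Z_j$, and put
\begin{equation}
F=\chi_j\left(\frac{\rho_-+\rho_+}{2}-\rho\right) \ .
\end{equation}
On $Z_j$, the function $\rho+F$ is the midpoint of the allowed range. At every other point of $\mathcal O_{j+1}$, it is a convex combination of two values in that range. It therefore satisfies~\eqref{window} with a positive margin on the compact set $\mathcal O_{j+1}\cap\overline{U_j}$. A deformation in $U_j$ with an error below this margin completes the induction step. Every event has a neighborhood that is altered only finitely many times, so the final metric is smooth.

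We have proved the following flexibility property: \textit{if~\eqref{window} holds on $\mathcal O$ outside a subset of $\mathcal O$ that is closed in spacetime, then it can be achieved on all of $\mathcal O$ by a smooth deformation supported in $\mathcal O$. The deformation preserves the lapse and the conformal class of $h$, and can be arbitrarily small in $C^0$.}

\paragraph{The bubble.}
Take any background~\eqref{ADM} whose slices are Cauchy surfaces, with Eulerian density $\rho_0$. We describe the motion and shape of the bubble by a smooth family of embeddings $\varphi_T$ of the ball $\{\xi\in\mathbb R^3:|\xi|<3\}$ into $\Sigma$. Every smooth trajectory in $\Sigma$, whatever its speed, is the path of $\xi=0$ for such a family: one can use rescaled normal coordinates centered on the moving point.

Let $I$ be the flight interval and $J$ the interval during which the bubble exists. We allow a \emph{permanent} bubble, with $I=J=\mathbb R$, or a \emph{temporary} one, with $I$ compact and $J\supset I$ open and bounded. In the coordinates $(T,\xi)$, the bubble and the cabin are
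\begin{equation}
\mathcal B=J\times\{|\xi|<2\} \ ,\qquad \mathcal C=I\times\{|\xi|\le1\} \ .
\end{equation}
Choose smooth functions $\eta(T)$ and $\zeta(T)$ with values in $[0,1]$, such that $\eta$ vanishes exactly on $I$, while $\zeta$ equals $1$ near $I$ and is supported in $J$. Given $\epsilon>0$, we will apply the flexibility property with
\begin{equation}\label{range}
\mathcal O=\mathcal B\setminus\mathcal C \ ,\qquad
\rho_-=\min(\rho_0-\epsilon\eta,0) \ ,\qquad
\rho_+=\max(\rho_0,0)+\epsilon \ .
\end{equation}
For this we need a starting metric that satisfies~\eqref{window} near the boundary of $\mathcal O$. Let $k(z)=e^{-1/z}$ for $z>0$ and $k(z)=0$ otherwise.

Near the cabin we use a conformally flat metric, as in~\cite{VDB}, with an arbitrary radius $r_c>0$:
\begin{equation}\label{inner}
-dT^2+r_c^2e^{2w}d\xi^2 \ ,\qquad w=-k(|\xi|^2-1)-\eta(T)|\xi|^2 \ .
\end{equation}
It is flat on $\mathcal C$. With $m=k'(|\xi|^2-1)+\eta(T)$, equations~\eqref{Ham} and~\eqref{conf} give
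\begin{equation}
8\pi\rho=\frac{e^{-2w}}{r_c^2}\left[4m\left(3-m|\xi|^2\right)+8|\xi|^2k''(|\xi|^2-1)\right]+3(\partial_Tw)^2 \ .
\end{equation}
The function $m$ vanishes on $\mathcal C$ and is positive elsewhere, and $k''(z)\ge0$ for $z\le1/2$. Hence $0<\rho<\epsilon$ at all points of $\mathcal O$ in a neighborhood of $\mathcal C$, and~\eqref{window} holds there.

Near the outer boundary we use the background, with its spatial metric multiplied by
\begin{equation}\label{outer}
e^{-2\zeta(T)k(z)} \ ,\qquad z=4-|\xi|^2 \ .
\end{equation}
This factor extends smoothly by $1$ outside $\mathcal B$, so $\rho=\rho_0$ on $\partial\mathcal B$. At a point of $\partial\mathcal B$ with $T\notin I$ we have $\rho_-<\rho_0<\rho_+$, and~\eqref{window} holds nearby by continuity. Near a point of $\partial\mathcal B$ with $T\in I$ we have $\zeta=1$, and~\eqref{conf} gives
\begin{equation}
8\pi(\rho-\rho_0)=k(z)\left[2z^{-4}|\nabla z|^2+O(z^{-3})\right]\qquad(z\to0^+) \ .
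\end{equation}
Since $\nabla z\ne0$, this is small and positive just inside the bubble, and~\eqref{window} holds again.

Now interpolate the lapse, the shift and the spatial metric linearly between~\eqref{inner} and~\eqref{outer}, with weights $f$ and $1-f$. Here $0\le f\le1$ is smooth, equals $1$ near $\mathcal C$ and is supported in $\mathcal B$. The result has the form~\eqref{ADM}, with unit lapse if the background has unit lapse. The subset of $\mathcal O$ on which~\eqref{window} fails is relatively closed and does not accumulate at $\partial\mathcal O$, so it is closed in spacetime. The flexibility property then gives~\eqref{window} on all of $\mathcal O$, without altering the cabin or the exterior.

It remains to check the causal structure. The function $T$ increases along every future--directed causal curve. Suppose that $T\to T_*<\infty$ along a future--inextendible one. During $[T_*-1,T_*]$ the bubble stays in a compact set $\mathcal K\subset\Sigma$. In a compact neighborhood of $\mathcal K$, the speed of the curve with respect to a fixed spatial metric is bounded. If the curve visits $\mathcal K$ at times arbitrarily close to $T_*$, it eventually cannot leave this neighborhood, and so it has an endpoint. Otherwise its final part is an inextendible causal curve of the background with bounded $T$. Both alternatives are impossible. The same argument applies to the past, so the slices are Cauchy surfaces. For a temporary bubble, both ends of every inextendible causal geodesic are therefore background geodesics, and completeness is inherited.

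This proves our main result.

\medskip
\noindent\textit{For every such background, every motion $\varphi_T$, every cabin radius $r_c$ and every $\epsilon>0$, there is a smooth metric on $\mathbb R\times\Sigma$ with the following properties.}
\begin{enumerate}\itshape
\item It equals the background outside the bubble $\mathcal B$, and it equals $-dT^2+r_c^2d\xi^2$ in the cabin $\mathcal C$.
\item It has unit lapse if the background does.
\item At every event with $T\in I$, and hence everywhere for a permanent bubble,
\begin{equation}\label{main}
\min(\rho_0,0)\le\rho\le\max(\rho_0,0)+\epsilon \ .
\end{equation}
While a temporary bubble is switched on or off, the same holds with the lower bound $\min(\rho_0-\epsilon,0)$.
\item It is globally hyperbolic. For a temporary bubble, it is timelike and null geodesically complete whenever the background is.
\end{enumerate}
\noindent\textit{In particular, every wormhole~\eqref{MT}, written in the form~\eqref{PG}, can be crossed at any speed by a nonsingular unit--lapse warp drive with these properties.}
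\medskip

Passengers at fixed $\xi$ in the cabin are in free fall, feel no tidal forces and have proper time $T$. The radius $r_c$ may exceed the radius of the throat.

Several special cases follow. In the static slicing~\eqref{MT}, the background density is $\rho_0=(db/dr)/(8\pi r^2)$. Every wormhole with $db/dr\ge0$ therefore admits a permanent bubble with $\rho\ge0$ throughout the spacetime. For $\Phi=0$ and $b=r_0$, the combined geometry has unit lapse and $0\le\rho\le\epsilon$ everywhere. In de Sitter space, with the vacuum energy counted in $\rho$ as in~\cite{GZds}, we obtain $\rho\ge0$ for every trajectory, with no restriction to the Hubble flow.

In Minkowski space we obtain compact bubbles of any speed with unit lapse, conformally flat slices and $0\le\rho\le\epsilon$. Flat slices do not allow this. For a Nat\'ario metric with a smooth, compactly supported shift, integration of~\eqref{Ham} gives the identity~\cite{SSV}
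\begin{equation}
32\pi\int\rho\,d^3x=-\int|\nabla\times\vec N|^2\,d^3x \ .
\end{equation}
Thus $\rho\ge0$ forces both $\rho=0$ and $\nabla\times\vec N=0$. In that case $16\pi\rho=\partial_i\partial_j(N^iN^j)-\Delta|\vec N|^2$. Multiplying by $|\vec x|^2$ and integrating gives $0=-4\int|\vec N|^2d^3x$, so there is no bubble.

\section{Conclusions}\label{sec:conclusions}

We have answered the question left open in~\cite{GZ}: horizon--free wormholes can be crossed by warp drives, and the throat needs no surgery. The singularity found there comes from a shift vector of unbounded norm. The obstruction that survives is the sharp bound~\eqref{bound}, which excludes a flat cabin as long as the spatial geometry is held fixed. Once that geometry may change inside the bubble, the cabin can be exactly flat and the density can obey~\eqref{main} at any speed. In particular, the positive lower bounds on negative Eulerian energy known for flat slices, such as that of~\cite{BVA}, have no counterpart for general unit--lapse bubbles, even conformally flat ones.

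The result has three limits. First, it controls one component of the stress--energy tensor. The fluxes and stresses in the wall are smooth, but we have no bound on them that is uniform in $\epsilon$, and observers moving relative to the slices can measure negative energy. The wormhole itself still violates the null energy condition.

Second, the geometry is prescribed and its source is read off from the Einstein equations, as in~\cite{Alcubierre,GZ}. We give no matter model and make no claim about stability or quantum inequalities.

Third, the two kinds of bubble come with different guarantees. A permanent bubble satisfies~\eqref{main} at every event, but we have not proved it geodesically complete. A temporary bubble in a wormhole is causally geodesically complete, but we allow it an arbitrarily small density deficit while it is switched on and off. Whether both guarantees can always be met at once remains open.

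\end{document}
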